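\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Harmonic maps and domination in CAT($-1$) spaces]{Harmonic maps, domination, and simple length spectra for actions on CAT($-1$) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

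\begin{abstract}
We prove that every isometric action of a finite area hyperbolic orbifold group on a complete $\CAT(-1)$ metric space is dominated, through an equivariant $1$-Lipschitz map, by a Fuchsian representation with the same peripheral translation lengths. This removes from a theorem of Sagman the hypotheses that the space is a manifold and that the action is reductive. The main analytic tool is a sharp Bochner inequality for harmonic maps from surfaces to $\CAT(-1)$ spaces.

Unless the action is itself Fuchsian on a convex subset, the map can be chosen to contract the interior of the convex core. The Fuchsian representations admitting such a map form an open cell, parametrized by Teichm\"uller space, and they are exactly those in which the non-peripheral simple closed curves are uniformly longer. We deduce a $\CAT(-1)$ version of the theorems of Thurston and Gu\'eritaud-Kassel that compare Lipschitz constants with ratios of lengths.
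\end{abstract}

\maketitle

\section{Introduction}

Among the actions of a surface group on spaces of curvature at most $-1$, the Fuchsian ones are the largest. Domination makes this precise. Let $j$ and $\rho$ be isometric actions of a group $\Gamma$ on the hyperbolic plane $\HH$ and on a metric space $X$. One says that $j$ \emph{dominates} $\rho$ if some $(j,\rho)$-equivariant map $\HH\to X$ is $1$-Lipschitz, and that $j$ \emph{strictly dominates} $\rho$ if some such map is $\lambda$-Lipschitz with $\lambda<1$. Write $\ell(g)=\inf_x d(x,gx)$ for the translation length of an isometry $g$. Domination forces
$$\ell(\rho(\gamma))\le \ell(j(\gamma))\quad\text{for all }\gamma\in\Gamma,$$
and this weaker property is called domination \emph{in length spectrum}.

For closed surface groups, dominating Fuchsian representations were found by Gu\'eritaud, Kassel and Wolff when $X=\HH$ \cite{GKW}, and by Deroin and Tholozan when $X$ is a $\CAT(-1)$ Hadamard manifold \cite{DT}. Sagman \cite[Theorem 1.2]{S1} treated non-compact orbifolds of finite area, where the real problem is to dominate without changing the translation lengths of the peripheral elements. He solved it for reductive actions on $\CAT(-1)$ Hadamard manifolds. For non-reductive actions he obtained domination in length spectrum. He expected true domination to hold in that case too, and pointed to the lack of a variable curvature version of a theorem of Gu\'eritaud and Kassel \cite[Remark 2.6]{S1}.

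In this paper we prove the domination theorem for all actions on all complete $\CAT(-1)$ metric spaces. We then determine which Fuchsian representations dominate a given action, and supply the missing version of the theorem of Gu\'eritaud and Kassel.

\subsection{Statement of main results}
Throughout, $X$ is a complete $\CAT(-1)$ metric space, not necessarily locally compact. The group $\Gamma$ is any lattice in $\Isom(\HH)$, so the orbifold $M=\HH/\Gamma$ may be compact or not, and may have cone points and mirrors. The parabolic elements of $\Gamma$ are called \emph{peripheral}. We fix a torsion free normal subgroup $\Gamma_0\subset\Gamma\cap\PSL_2(\R)$ of finite index in $\Gamma$, with $\Gamma_0=\Gamma$ if $M$ is an orientable surface, and we put $M_0=\HH/\Gamma_0$.

The first result is local. A harmonic map $f$ from a plane domain to $X$ has a measurable pullback metric $e|dz|^2+\phi\,dz^2+\bar\phi\,d\bar z^2$, with $\phi$ holomorphic. Let $H(f)$ be the larger root of $H^2-eH+|\phi|^2=0$. For an orientation preserving diffeomorphism between surfaces this is the holomorphic energy.

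\begin{thm}\label{bochner}
Let $f$ be a harmonic map from a domain in $\C$ to $X$. Then $H=H(f)$ has an upper semicontinuous representative, which satisfies
\begin{equation}\label{eq:boch}
\Delta\log H\ \ge\ 2\Big(H-\frac{|\phi|^2}{H}\Big)
\end{equation}
in the viscosity sense.
\end{thm}

Equality holds for harmonic diffeomorphisms into $\HH$, so the inequality is sharp.

We call $j:\Gamma\to\Isom(\HH)$ \emph{Fuchsian} if its restriction to $\Gamma_0$ is the holonomy of a complete hyperbolic metric on $M_0$. These are the holonomies of the complete hyperbolic structures on $M$, with cusps allowed to open into funnels. Let $\Omega_j\subset\HH$ be the convex hull of the limit set of $j$. Let $T(M)$ be the Teichm\"uller space of finite area structures. For a representation $\rho:\Gamma\to\Isom(X)$, let $T(M,\rho)$ be the space of conjugacy classes of Fuchsian $j$ such that
$$\ell(j(\gamma))=\ell(\rho(\gamma))\quad\text{for every peripheral }\gamma.$$

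Following \cite{S2}, we say that $j\in T(M,\rho)$ \emph{almost strictly dominates} $\rho$ if there is a $1$-Lipschitz $(j,\rho)$-equivariant map $\HH\to X$ whose local Lipschitz constant is less than $1$ at every interior point of $\Omega_j$. For compact $M$ this is strict domination. In general one cannot ask for more, since the boundary geodesics of $\Omega_j$ must be mapped isometrically. We say that $\rho$ is \emph{Fuchsian in restriction} if for some Fuchsian $j$ there is a $(j,\rho)$-equivariant isometric embedding $\Omega_j\to X$. Here is the main theorem.

\begin{thm}\label{main}
Let $\rho:\Gamma\to\Isom(X)$ be any representation. Exactly one of the following holds:
\begin{itemize}
\item $\rho$ is Fuchsian in restriction, or
\item some $j\in T(M,\rho)$ almost strictly dominates $\rho$.
\end{itemize}
In both cases $\rho$ is dominated by a Fuchsian representation with the same peripheral translation lengths.
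\end{thm}

The proof attaches a dominating representation to every conformal structure, and so defines a map $\Psi_\rho:T(M)\to T(M,\rho)$. The next theorem identifies its image. Put
$$K(j,\rho)=\sup_\gamma\frac{\ell(\rho(\gamma))}{\ell(j(\gamma))},$$
where $\gamma$ runs over the essential non-peripheral \emph{simple} closed curves of $M_0$. If there are none, put $K(j,\rho)=0$.

\begin{thm}\label{cell}
Suppose that $\rho$ is not Fuchsian in restriction. Then $\Psi_\rho$ is a homeomorphism from $T(M)$ onto an open subset of $T(M,\rho)$. For $j\in T(M,\rho)$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $j$ lies in the image of $\Psi_\rho$;
\item $j$ almost strictly dominates $\rho$;
\item $K(j,\rho)<1$.
\end{enumerate}
\end{thm}

In particular, the set of almost strictly dominating representations depends only on the simple length spectrum of $\rho$.

Because mirrors are allowed, Theorem \ref{cell} also gives information when the peripheral lengths do not match. For any Fuchsian $j$, let $C(j,\rho)$ be the infimum of the Lipschitz constants of $(j,\rho)$-equivariant maps. Let $C'(j,\rho)$ be the infimum of the $\lambda\geq 0$ such that $\ell(\rho(\gamma))\le\lambda\,\ell(j(\gamma))$ for all $\gamma\in\Gamma$. Both may be infinite.

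\begin{thm}\label{lip}
Let $\Gamma\subset\PSL_2(\R)$, let $j$ be any Fuchsian representation, and let $\rho:\Gamma\to\Isom(X)$ be any representation.
\begin{enumerate}[\rm (1)]
\item We have $C'(j,\rho)\le C(j,\rho)\le\max\{1,C'(j,\rho)\}$. If $\rho$ is reductive, then $j$ dominates $\rho$ if and only if it does so in length spectrum.
\item $j$ strictly dominates $\rho$ if and only if $C'(j,\rho)<1$ and, whenever $j(\gamma)$ is parabolic,
\begin{equation}\label{eq:growth}
\limsup_{m\to\infty}\frac{d(o,\rho(\gamma^m)o)}{2\log m}<1
\end{equation}
for some, hence every, point $o\in X$.
\item If $M$ is a surface and $\ell(\rho(\gamma))\le\ell(j(\gamma))$ for all simple closed curves $\gamma$, including the peripheral ones, then $j$ dominates $\rho$ in length spectrum.
\end{enumerate}
\end{thm}

The maximum in (1) cannot be dropped: one can have $C'<C<1$ already in constant curvature \cite[Section 10]{GK}.

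Finally, \cite[Theorem 1.2]{S1} produces a family of strictly dominating convex cocompact representations by strip deformations. We can describe the space of all of them.

\begin{cor}\label{cc}
Let $\Gamma\subset \PSL_2(\R)$ be a non-uniform lattice and let $\rho:\Gamma\to\Isom(X)$ be any representation. The conjugacy classes of convex cocompact Fuchsian representations that strictly dominate $\rho$ form a non-empty open cell. If $M$ is a surface of genus $g$ with $n$ punctures, the cell has dimension $6g-6+3n$.
\end{cor}

For $\rho$ with values in $\PSL_2(\R)$ and $\Gamma$ torsion free, each point of this cell gives a complete anti-de Sitter $3$-manifold, by \cite[Theorem 1.8]{GK}.

\subsection{Outline of paper and strategy of proof}
The overall plan for Theorem \ref{main} is that of \cite{DT} and \cite{S1}. We take a $\rho$-equivariant harmonic map $f$ and a harmonic diffeomorphism $h$ with the same Hopf differential, and show that $f\circ h^{-1}$ contracts. In a metric space $f$ has no second derivatives, so the classical Bochner formula is not available. After preliminaries in Section 2, we prove Theorem \ref{bochner} in Section 3. We compare $f$ with its translates along a holomorphic vector field $Z$, and then choose the derivative of $Z$ at a point so that nothing is lost in the comparison.

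Sections 4 and 5 provide the maps $h$ and $f$. Theorem \ref{main} is proved in Section 6. There a non-reductive action is handled by lifting a contracting real function to $X$ far out towards the fixed point at infinity.

Section 7 contains the proof of Theorem \ref{cell}. The main implication is from (c) to (a). We rescale $X$, move $j$ along a Thurston stretch line, and apply the continuity method. If the conformal structures were to degenerate, the flat metrics of the Hopf differentials would contain wide cylinders. The core curves of these cylinders are simple, and their length ratios tend to $1$. In Section 8 we deduce Theorem \ref{lip} and Corollary \ref{cc}.

\subsection{Other related work}
For closed surfaces, Theorem \ref{main} is due to Martin-Baillon \cite{MB}, who used discrete harmonic maps. The convex cocompact case was done earlier by Daskalopoulos, Mese, Sanders and Vdovina \cite{DMSV}. For punctured surfaces and representations into $\PSL_2(\C)$, Gupta and Su \cite{GS} found a $j\in T(M,\rho)$ with $K(j,\rho)<1$.

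When $X$ is a Hadamard manifold, the homeomorphism in Theorem \ref{cell} and the equivalence of (a) and (b) are due to Tholozan for closed surfaces \cite{T}, and to Sagman for reductive representations of punctured surface groups \cite{S2}. Those papers also prove continuity in $\rho$, which we do not address. We borrow Tholozan's argument for injectivity. To our knowledge, the implication from (c) is new even for closed surfaces and smooth targets of variable curvature.

The models for Theorem \ref{lip} are the results of Thurston for Fuchsian $\rho$ \cite{Th} and of Gu\'eritaud and Kassel for $X=\HH^n$ \cite{GK}. Condition \eqref{eq:growth} appears in \cite[Lemma 6.3]{S1}. For convex cocompact Fuchsian $\rho$, Corollary \ref{cc} goes back to Danciger, Gu\'eritaud and Kassel \cite{DGK}.

The case $\phi=0$ of Theorem \ref{bochner} is due to Mese \cite{Me}. Bochner inequalities with metric targets, for the full energy density and for the Lipschitz constant, are proved in \cite{Fr} and \cite{ZZZ}. Comparing a harmonic map with its translates is an idea of Korevaar and Schoen \cite{KS}. For domination in higher rank, see \cite{BG1,BG2}.

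\section{Representations of discrete groups}

The letter $A$ denotes a positive constant that may change from line to line.

\subsection{CAT($-1$) spaces}
Our general references are \cite{BH} and, for spaces that are not proper, \cite{DSU}. We use three comparison results.

The first is Reshetnyak's majorization theorem \cite{Re}. Given a geodesic quadrilateral in $X$, there is a convex, possibly degenerate, quadrilateral region in $\HH$ and a $1$-Lipschitz map from it to $X$ that takes its sides isometrically onto the given ones. The second is the inequality
\begin{equation}\label{eq:quad}
|d^2(x,P)-d^2(x,Q)-d^2(y,P)+d^2(y,Q)|\le 2\,d(x,y)\,d(P,Q).
\end{equation}
The third concerns the barycenter $\sum w_iP_i$ of finitely many points, with weights $w_i\ge0$ of sum $1$. It is $1$-Lipschitz for the $L^1$ Wasserstein distance, so
\begin{equation}\label{eq:bary}
d\Big(\sum w_iP_i,\sum w_i'P_i'\Big)\le\sum w_i\,d(P_i,P_i')+\tfrac12\diam\{P_i'\}\sum|w_i-w_i'|.
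\end{equation}
Both \eqref{eq:quad} and \eqref{eq:bary} can be found in \cite{Stu}.

Let $\xi\in\partial_\infty X$. For $s\ge0$, let $\varphi_s(x)$ be the point at distance $s$ from $x$ on the ray to $\xi$. Let $\beta$ be a Busemann function at $\xi$, with the sign chosen so that $\beta\circ\varphi_s=\beta+s$.

\begin{lem}\label{flow}
For $x,x'\in X$ and $s,s'\ge0$,
$$\cosh d(\varphi_sx,\varphi_{s'}x')\le\cosh\big(\beta(\varphi_sx)-\beta(\varphi_{s'}x')\big)+e^{-s-s'}\big(\cosh d(x,x')-1\big).$$
\end{lem}

\begin{proof}
Apply the $\CAT(-1)$ inequality to the triangle $x,x',P$ and let $P$ tend to $\xi$ along a ray. The comparison triangles converge to a triangle with one ideal vertex and with the same values of $d(x,x')$ and $\beta(x)-\beta(x')$. So we may assume that $X$ is the upper half-plane, $\xi=\infty$ and $\beta=\log\operatorname{Im}$. There
$$\cosh d(z,z')=\cosh(\beta(z)-\beta(z'))+\frac{(\re z-\re z')^2}{2\operatorname{Im}z\operatorname{Im}z'},$$
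and the flow multiplies the last term by $e^{-s-s'}$.
\end{proof}

\subsection{Isometries}
An isometry $g$ of $X$ is \emph{elliptic} if it fixes a point, \emph{hyperbolic} if $\ell(g)>0$, and \emph{parabolic} otherwise. A hyperbolic isometry translates a unique axis, and its fixed points at infinity are the ends of that axis. A parabolic isometry fixes a point of $\partial_\infty X$. If $g$ fixes $\xi$, then it commutes with $\varphi_s$, and $\beta\circ g=\beta+m(g)$ for a number $m(g)$. Lemma \ref{flow} shows that $\ell(g)=|m(g)|$.

\begin{defn}
A representation $\rho$ is \emph{reductive} if $\rho(\Gamma)$ fixes a point of $X$, preserves a geodesic line, or contains two hyperbolic isometries with no common fixed point at infinity.
\end{defn}

For Hadamard manifolds this agrees with the definition in \cite{S1}. By the classification of isometry groups \cite[Chapter 6]{DSU}, a non-reductive $\rho$ fixes exactly one point $\xi\in\partial_\infty X$. As in \cite{DT,S1}, we then let $\rho^{red}$ be the action on $\R$ by the translations $m\circ\rho$. It is reductive and has the same translation lengths as $\rho$. For reductive $\rho$ we put $\rho^{red}=\rho$.

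Suppose that $\rho(\gamma_1)$ and $\rho(\gamma_2)$ are hyperbolic with no common fixed point at infinity, and fix $o\in X$. Then
\begin{equation}\label{eq:proper}
d(x,o)\le A\big(1+\max_i d(x,\rho(\gamma_i)x)\big)\quad\text{for all }x\in X.
\end{equation}
Indeed the maximum is a convex function of $x$. Its sublevel sets stay within bounded distance of both axes, so they are bounded. The same inequality holds if $X=\R$ and $\rho(\gamma_1)$ is a reflection.

For $0<t\le1$ we write $t\rho$ for the action $\rho$ on $(X,t\,d)$. This space is $\CAT(-1/t^2)$, and hence $\CAT(-1)$. If $t<1$ it contains no hyperbolic disk, so $t\rho$ is not Fuchsian in restriction.

\subsection{Passing to a finite cover}
A subscript $0$ denotes restriction to $\Gamma_0$. The finite group $G=\Gamma/\Gamma_0$ acts on $T(M_0)$ and $T(M_0,\rho_0)$ through conjugation on $\Gamma_0$. A Fuchsian representation of $\Gamma_0$ has trivial centralizer. So its class is fixed by $G$ exactly when it extends to $\Gamma$, and the extension is unique. Thus
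\begin{equation}\label{eq:fixed}
T(M)=T(M_0)^G,\qquad T(M,\rho)=T(M_0,\rho_0)^G.
\end{equation}

\begin{lem}\label{cover}
The representation $\rho$ is Fuchsian in restriction if and only if $\rho_0$ is. A representation $j\in T(M,\rho)$ almost strictly dominates $\rho$ if and only if $j_0$ almost strictly dominates $\rho_0$.
\end{lem}

\begin{proof}
Both properties clearly pass from $\Gamma$ to $\Gamma_0$. If $\rho_0$ is Fuchsian in restriction, the image of the isometric embedding is the closed convex hull of the axes of the hyperbolic elements of $\rho(\Gamma_0)$. Since $\Gamma_0$ is normal, $\rho(\Gamma)$ preserves this set. The resulting action of $\Gamma$ on a convex subset of $\HH$ extends to a Fuchsian action on $\HH$.

If $\psi$ realizes the almost strict domination of $\rho_0$ by $j_0$, take the barycenter with equal weights of the maps $\rho(\gamma)^{-1}\circ\psi\circ j(\gamma)$, $\gamma\in\Gamma_0\backslash\Gamma$, as in \cite{GK} and \cite[Lemma 2.7]{S1}. It is $(j,\rho)$-equivariant, and \eqref{eq:bary} gives the required Lipschitz bounds.
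\end{proof}

\section{Harmonic maps}

\subsection{Definitions and basic properties}
We use the theory of Korevaar and Schoen \cite{KS}. A map $f$ of class $W^{1,2}_{loc}$ from a Riemann surface to $X$ has a pullback metric $g_f$, which is a locally integrable, non-negative symmetric $2$-tensor. Put $|v|_f=g_f(v,v)^{1/2}$. If $f$ is locally Lipschitz, then at almost every $z$
$$d(f(z+v),f(z))=|v|_f+o(|v|)$$
(see also \cite{Ki}). In a complex coordinate $z=x+iy$ we write
$$g_f=e(f)|dz|^2+\phi\,dz^2+\bar\phi\,d\bar z^2 .$$
The energy is $\int e(f)\,dx\,dy$. It is conformally invariant, and lower semicontinuous for $L^2$ convergence. We omit $dx\,dy$ from integrals, and $\Delta=\partial_x^2+\partial_y^2$.

The map $f$ is \emph{harmonic} if each point has a neighbourhood on which $f$ minimizes energy for its boundary values. Harmonic maps are locally Lipschitz \cite[Theorem 2.4.6]{KS}. As in the smooth case, variations of the domain show that the \emph{Hopf differential} $\Phi=\phi\,dz^2$ of a harmonic map is holomorphic.

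Let $a(f)\ge b(f)\ge0$ be the largest and smallest values of $|v|_f$ on unit vectors. Then
\begin{equation}\label{eq:ab}
a^2=e+2|\phi|,\qquad b^2=e-2|\phi|,\qquad H=\Big(\frac{a+b}{2}\Big)^2\ge|\phi| .
\end{equation}
Where $H>0$ we have $a,b=\sqrt H\pm|\phi|/\sqrt H$, so that $ab=H-|\phi|^2/H$. Moreover $e=H+|\phi|^2/H$, which is a strictly increasing function of $H\ge|\phi|$.

\subsection{The distance between harmonic maps}
The inequalities in part (2) of the next lemma are well known. We include them because they come from the same computation as part (1).

\begin{lem}\label{two}
Let $f_0,f_1:U\to X$ be harmonic maps on a plane domain, and let $\delta=d(f_0,f_1)$. The following hold in the sense of distributions.
\begin{enumerate}[\rm (1)]
\item $\Delta\delta\ge\tanh(\delta/2)\,\big(b(f_0)^2+b(f_1)^2\big)$.
\item If $f_1$ is constant, then $\Delta\cosh\delta\ge2e(f_0)\cosh\delta$ and $\Delta\delta^2\ge4e(f_0)$.
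\end{enumerate}
\end{lem}

\begin{proof}
We first work on the open set $V=\{\delta>0\}$. At almost every $z$, the function $d^2(f_0(\cdot),P)$ is differentiable for all $P$ in a countable dense subset of $f_1(U)$. By \eqref{eq:quad}, the functions attached to $P$ and $Q$ differ by a function with local Lipschitz constant $O(d(P,Q))$. So differentiability at $z$ extends to all $P\in f_1(U)$. Hence, for almost every $z\in V$, the functions $d(f_0(\cdot),f_1(z))$ and $d(f_0(z),f_1(\cdot))$ have differentials $\alpha_0$ and $\alpha_1$ at $z$. The triangle inequality and \eqref{eq:quad} give
$$|\alpha_i(v)|\le|v|_{f_i},\qquad d\delta=\alpha_0+\alpha_1 .$$

Let $\eta\ge0$ be smooth with support in a small disk in $V$, and let $s=\tau\eta$ with $\tau>0$ small. Let $\tilde f_i$ be the point of the segment $[f_0,f_1]$ at distance $s$ from $f_i$. These maps are locally Lipschitz by \eqref{eq:bary}.

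Fix a generic $z$ and a vector $v$. Majorize the quadrilateral $f_0(z)$, $f_1(z)$, $f_1(z+\epsilon v)$, $f_0(z+\epsilon v)$ by a quadrilateral $p_0,p_1,p_1^\epsilon,p_0^\epsilon$ in $\HH$, with $p_0,p_1$ independent of $\epsilon$. Along a sequence $\epsilon\to0^+$, the vectors $\epsilon^{-1}\exp_{p_i}^{-1}(p_i^\epsilon)$ converge to vectors of length $|v|_{f_i}$. Let $t_i$ be their components along $[p_0,p_1]$, counted outwards, and let $n_i$ be their normal components. By the first variation formula, $t_0+t_1=d\delta(v)$. The diagonals in $\HH$ are at least as long as those in $X$, so $t_i\ge\alpha_i(v)$. Therefore
$$t_i=\alpha_i(v),\qquad n_i^2=|v|_{f_i}^2-\alpha_i(v)^2 .$$
The majorizing map is $1$-Lipschitz. The formula for Jacobi fields in $\HH$ thus gives
\begin{equation}\label{eq:jacobi}
|v|_{\tilde f_0}^2\le\big(\alpha_0(v)-ds(v)\big)^2+\Big(\frac{n_0\sinh(\delta-s)+n_1\sinh s}{\sinh\delta}\Big)^2,
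\end{equation}
and likewise with the indices exchanged. The two last terms add up to at most
$$\Big(\frac{\sinh(\delta-s)+\sinh s}{\sinh\delta}\Big)^2(n_0^2+n_1^2)=\big(1-2s\tanh(\delta/2)+O(\tau^2)\big)(n_0^2+n_1^2).$$
Now sum over $v=\partial_x,\partial_y$. The sum of the $n_i^2$ is $2e(f_i)-|\alpha_i|^2$, which is at least $b(f_i)^2$ because $|\alpha_i|\le a(f_i)$. We obtain
$$\sum_i\big(e(\tilde f_i)-e(f_i)\big)\le-\tau\,\nabla\eta\cdot\nabla\delta-\tau\eta\tanh(\delta/2)\sum_ib(f_i)^2+O(\tau^2),$$
with a uniform error term. The left side has non-negative integral. This proves (1) on $V$.

If $f_1$ is constant, then $\alpha_1$ and $n_1$ vanish. Using \eqref{eq:jacobi} for $\tilde f_0$ alone gives $\Delta\delta\ge\coth\delta\,(2e(f_0)-|\nabla\delta|^2)$, and (2) follows on $V$ by the chain rule.

Each inequality now reads $\Delta u\ge q$ on $\{u>0\}$, where $u$ is $\delta$, $\cosh\delta-1$ or $\delta^2$, and $q$ vanishes almost everywhere on $\{u=0\}$. Let $\kappa$ be a smooth non-decreasing function equal to $0$ near $0$ and to $1$ near $\infty$. For any test function $\eta\geq 0$ on $U$, testing against $\eta\,\kappa(u/\epsilon)$ gives $-\int\kappa(u/\epsilon)\nabla\eta\cdot\nabla u\ge\int\kappa(u/\epsilon)\,\eta q$. Letting $\epsilon\to0$ extends the inequality to $U$.
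\end{proof}

\subsection{Proof of Theorem \ref{bochner}}

\begin{defn}
An upper semicontinuous function $H\ge0$ satisfies \eqref{eq:boch} in the viscosity sense, or is a \emph{subsolution}, if the following holds. Whenever $v$ is smooth and $H\le e^v$ near a point $z_0$, with equality at $z_0$, we have $\Delta v\ge2(e^v-|\phi|^2e^{-v})$ at $z_0$. A \emph{solution} is a smooth positive function for which \eqref{eq:boch} is an equality.
\end{defn}

These notions depend only on the tensors $H|dz|^2$ and $\Phi$, so they make sense on a Riemann surface.

\begin{proof}[Proof of Theorem \ref{bochner}]
For a holomorphic function $Z$, put
$$N_Z=|Z|_f=\big(e|Z|^2+2\re(\phi Z^2)\big)^{1/2}.$$
On a relatively compact subdomain, the maps $f_\epsilon(z)=f(z+\epsilon Z(z))$ are harmonic for small $\epsilon>0$. As $\epsilon\to0$, the functions $d(f,f_\epsilon)/\epsilon$ tend to $N_Z$ boundedly and almost everywhere, and $b(f_\epsilon)\to b=b(f)$ in $L^2$. Lemma \ref{two} therefore gives
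\begin{equation}\label{eq:NZ}
\Delta N_Z\ge b^2N_Z
\end{equation}
in the sense of distributions.

In particular $N_1$ is subharmonic and locally bounded. It has an upper semicontinuous representative satisfying the sub-mean value inequality, and for this representative every point is a Lebesgue point. Define $e=N_1^2-2\re\phi$ everywhere, and define $a,b,H,N_Z$ by their formulas in terms of $e$. All of these functions are upper semicontinuous, and every point is a Lebesgue point for them.

Let $H\le e^v$ near $z_0$, with equality at $z_0$. Suppose first that $b(z_0)=0$. Then $v\ge\log H\ge\log|\phi|$ with equality at $z_0$. So $\Delta v(z_0)\ge0$, which is the required inequality.

Now suppose that $b(z_0)>0$, and rotate the coordinate so that $\phi(z_0)\ge0$. For $Z$ with $Z(z_0)=1$, put
$$W=e^{v/2}Z+e^{-v/2}\,\overline{\phi Z},\qquad\text{so that}\qquad |W|^2=(e^v+|\phi|^2e^{-v})|Z|^2+2\re(\phi Z^2).$$
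Then $N_Z\le|W|$ near $z_0$, and $N_Z=W=a$ at $z_0$. By \eqref{eq:NZ}, the mean of $N_Z$ over the disk of radius $r$ about $z_0$ is at least $a+ab^2r^2/8+o(r^2)$. Hence
\begin{equation}\label{eq:W}
\Delta|W|\ge ab^2\quad\text{at }z_0 .
\end{equation}
To compute the left side we use the unitary connection $D_z=\partial_z+\frac12v_z$, $D_{\bar z}=\partial_{\bar z}-\frac12v_{\bar z}$. We find
$$D_zW=e^{v/2}(Z'+v_zZ),\qquad D_{\bar z}W=e^{-v/2}\,\overline{(\phi Z)'-v_z\phi Z},$$
and so
$$(D_x^2+D_y^2)W=2(D_{\bar z}D_z+D_zD_{\bar z})W=\tfrac12\Delta v\,\big(e^{v/2}Z-e^{-v/2}\,\overline{\phi Z}\big).$$
At $z_0$ this equals $\frac12b\,\Delta v$.

We are still free to choose $Z'(z_0)$. Since $e^v>\phi$ at $z_0$, we can solve
$$e^v(Z'+v_z)=\phi'+\phi Z'-v_z\phi$$
for it. With this choice $D_{\bar z}W=\overline{D_zW}$ at $z_0$, which says that $D_xW$ and $D_yW$ are real there. The terms of $\Delta|W|$ that involve first derivatives contain only the components of $D_xW$ and $D_yW$ orthogonal to $W$, and these now vanish. Thus $\Delta|W|=\frac12b\,\Delta v$ at $z_0$. By \eqref{eq:W}, $\Delta v\ge2ab=2(H-|\phi|^2/H)$ at $z_0$.
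\end{proof}

\subsection{An energy estimate}

\begin{lem}\label{local}
If $H$ is a subsolution near the disk $|z|\le r$, and $|\phi|\le c$ on that disk, then $H(0)\le4/r^2+c$.
\end{lem}

\begin{proof}
The function $P=4r^2/(r^2-|z|^2)^2$ satisfies $\Delta\log P=2P$. Unless $H$ vanishes on the open disk, $H/P$ attains a maximum $\lambda>0$ at an interior point. Testing with $v=\log(\lambda P)$ gives $P\ge H-c^2/H$ there, and so $H\le P+c$. Hence $\lambda\le1+c/P(0)$.
\end{proof}

From now on, $\Sigma$ is a closed Riemann surface with $n\ge0$ points removed and $\chi(\Sigma)<0$. Its complete hyperbolic metric is $\sigma|dz|^2$. We identify disjoint neighbourhoods of the punctures conformally with the cylinder $\{x+iy: x\in\R/\mathbb Z,\ y\ge0\}$, and call them the \emph{ends}. In an end, $\sigma$ is comparable to $y^{-2}$ for large $y$.

\begin{prop}\label{compare}
Let $\Phi$ be a holomorphic quadratic differential on $\Sigma$ with poles of order at most $2$ at the punctures. Let $H_1$ be a subsolution and let $H_2\ge\sigma$ be a solution. Then either $H_1<H_2$ everywhere or $H_1=H_2$ everywhere.
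\end{prop}

\begin{proof}
The function $w=\log(H_1/H_2):\Sigma\to[-\infty,\infty)$ is upper semicontinuous, and in the viscosity sense
\begin{equation}\label{eq:w}
\Delta w\ge2H_2(e^w-1)+2|\phi|^2H_2^{-1}(1-e^{-w}).
\end{equation}
Thus $w_+=\max(w,0)$ is subharmonic in the viscosity sense, or equivalently in the classical sense. In each end $\phi$ is bounded, so $H_1$ is bounded by Lemma \ref{local}, and $w_+\le A+2\log(1+y)$. Applying the maximum principle to $w_+-\epsilon y$ and letting $\epsilon\to0$, we see that the supremum of $w_+$ over the end is attained on $\{y=0\}$. So $w_+$ attains its maximum on $\Sigma$ and is constant. A positive constant would violate \eqref{eq:w}. Hence $w\le0$.

By \eqref{eq:w}, the function $u=\max(w,-1)\leq 0$ locally satisfies $\Delta u\ge Au$. Hopf's barrier proof of the strong maximum principle applies unchanged to viscosity subsolutions. It shows that $u<0$ everywhere or $u=0$ everywhere.
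\end{proof}

\section{Fricke-Teichm\"uller spaces}

In this section and the next, $M$ is an orientable surface and $\Sigma\in T(M)$ is regarded as a marked Riemann surface. Let $\gamma_1,\dots,\gamma_n$ be loops around the punctures. For $\boldsymbol\ell=(\ell_1,\dots,\ell_n)\in\R_{\ge0}^n$, let $Q(\Sigma,\boldsymbol\ell)$ be the set of holomorphic quadratic differentials on $\Sigma$ such that $\phi\to\ell_k^2/4$ as $y\to\infty$ in the $k$-th end. In the coordinate $e^{2\pi iz}$ this means a double pole with leading coefficient $-\ell_k^2/16\pi^2$ if $\ell_k>0$, and at most a simple pole if $\ell_k=0$.

The following theorem is due to Hitchin \cite{Hi} and Wolf \cite{W1} for $n=0$, and to Lohkamp \cite{Lo} for $\boldsymbol\ell=0$. The general case is \cite[Theorem 1.4]{S1} with all twist parameters zero, which builds on \cite{W2}.

\begin{thm}\label{wolf}
For every $\Phi\in Q(\Sigma,\boldsymbol\ell)$ there are a Fuchsian representation $j$ with $\ell(j(\gamma_k))=\ell_k$ and a $j$-equivariant harmonic diffeomorphism $h$ from $\tilde\Sigma$ onto the interior of $\Omega_j$ whose Hopf differential is $\Phi$.
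\end{thm}

We record the properties of $h$ that we need. The estimate (3) is a standard one of Wolf and Minsky (see \cite{Mi}).

\begin{lem}\label{hprops}
In the setting of Theorem \ref{wolf}:
\begin{enumerate}[\rm (1)]
\item $H(h)$ is a solution and $H(h)\ge\sigma$.
\item $\int_\Sigma b(h)^2\le2\pi|\chi(\Sigma)|$.
\item If $\Phi=dz^2$ on an immersed coordinate disk $|z|<R$ with $R\ge3$, then $b(h)(0)\le Ae^{-R}$, with $A$ universal.
\item The class of $j$ is determined by $(\Sigma,\Phi)$; call it $j(\Sigma,\Phi)$. Let $\Sigma_\nu$ be complex structures that agree with $\Sigma$ on the ends and converge smoothly to $\Sigma$. If $\Phi_\nu\in Q(\Sigma_\nu,\boldsymbol\ell_\nu)$ converge smoothly on compact sets to $\Phi$, then $j(\Sigma_\nu,\Phi_\nu)\to j(\Sigma,\Phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) That $H=H(h)$ is a solution is the classical Bochner formula. It says that the metric $H|dz|^2$ has curvature $-1+|\phi|^2/H^2\ge-1$. This metric is complete, since it is bounded below by $g_h/4$, which is complete at the ends with $\ell_k=0$, and by $|\Phi|$, which is complete at the others. By Yau's Schwarz lemma \cite{Y}, a complete conformal metric of curvature at least $-1$ is bounded below by the hyperbolic metric.

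(2) We have $b^2\le ab$, and $\int ab$ is the area of the convex core.

(3) The function $w=\log H$ satisfies $\Delta w=4\sinh w\ge4w$. By Lemma \ref{local}, $0\le w\le\log5$ on $|z|\le R-2$. Comparison with a multiple of $\cosh2x+\cosh2y$ gives $w(0)\le Ae^{-\sqrt2R}$, and $b=2\sinh(w/2)$.

(4) By Proposition \ref{compare} there is only one solution $H\ge\sigma$. It determines the metric $g_h$, whose holonomy is $j$. Along the sequence, the solutions $H_\nu$ are locally bounded above by Lemma \ref{local}, and bounded below by $\sigma_\nu$, which converges to $\sigma$. By elliptic estimates, every subsequence has a further subsequence converging smoothly on compact sets to a solution that is at least $\sigma$. The limit must be $H$. So the metrics $g_{h_\nu}$ converge, and so do their holonomies.
\end{proof}

\section{Equivariant harmonic maps}

Let $\rho$ be reductive and put $\ell_k=\ell(\rho(\gamma_k))$. Infinite energy harmonic maps to $\CAT(0)$ spaces have been constructed by Daskalopoulos and Mese \cite{DM}. We need a minimizing property and continuity in $\Sigma$, so we give a short construction that provides both.

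\subsection{Renormalized energy}
Let $f:\tilde\Sigma\to X$ be $\rho$-equivariant and of class $W^{1,2}_{loc}$. In the $k$-th end, $\int_0^1|\partial_x|_f\,dx\ge\ell_k$ for almost every $y$. Consequently
\begin{equation}\label{eq:end}
\int_0^1 \big(2e(f)-\ell_k^2\big)\,dx\ \ge\ \int_0^1\Big(\big(|\partial_x|_f-\ell_k\big)^2+|\partial_y|_f^2\Big)dx\ \geq\ 0 .
\end{equation}
Let $\Sigma_Y$ be $\Sigma$ with the parts $\{y>Y\}$ of the ends removed, and define
$$E(f)=\lim_{Y\to\infty}\Big(\int_{\Sigma_Y}e(f)-\frac Y2\sum_k\ell_k^2\Big)\in[0,\infty].$$
By \eqref{eq:end} the limit is non-decreasing, so $E$ is lower semicontinuous for $L^2_{loc}$ convergence. If $E(f)<\infty$, then \eqref{eq:end} also shows that
\begin{equation}\label{eq:asym}
\int_{\{Y\le y\le Y+1\}}\big|g_f-\ell_k^2\,dx^2\big|\to0\quad\text{as }Y\to\infty .
\end{equation}
Two choices of the coordinate $y$ in an end differ by a function that has a limit at the puncture. By \eqref{eq:asym}, a different choice therefore changes $E$ only by an additive constant.

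\subsection{Existence and continuity}

\begin{prop}\label{exist}
The functional $E$ has a finite minimum. The minimizers are harmonic and all have the same pullback metric. Their Hopf differential $\Phi_\rho(\Sigma)$ lies in $Q(\Sigma,\boldsymbol\ell)$. If $\Sigma_\nu\to\Sigma$ as in Lemma \ref{hprops}(4), then $\Phi_\rho(\Sigma_\nu)\to\Phi_\rho(\Sigma)$ smoothly on compact sets.
\end{prop}

\begin{proof}
We first find a map with $E<\infty$, as in \cite[Sections 3.3 and 5.1]{S1}. If $\rho(\gamma_k)$ is elliptic, send a lift of the $k$-th end to a fixed point. If it is hyperbolic, send $x+iy$ to $c(x)$, where $c$ runs along the axis at speed $\ell_k$. If it is parabolic, use $\varphi_{\log(1+y)}(c(x))$, where $c$ is an equivariant Lipschitz path in a horosphere at its fixed point; by Lemma \ref{flow} this map has $e\le A(1+y)^{-2}$. Extend equivariantly over the compact part, using a partition of unity and barycenters.

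Let $f_{1/2}$ be the pointwise midpoint of two maps $f_0,f_1$. By \cite[Section 2.2]{KS} and \eqref{eq:bary},
\begin{equation}\label{eq:convex}
e(f_{1/2})\le\frac{e(f_0)+e(f_1)}2-\frac18|\nabla d(f_0,f_1)|^2,\qquad |v|_{f_{1/2}}\le\frac{|v|_{f_0}+|v|_{f_1}}2 .
\end{equation}
In particular the sets $\mathcal C_\nu=\{f:E(f)\le\inf E+1/\nu\}$ are closed under midpoints.

If $\rho$ fixes a point, a constant map minimizes $E$. If $\rho$ preserves a line, projection to that line does not increase $E$, so to prove existence we may assume $X=\R$. Fix a small disk $B\subset\tilde\Sigma$ and put $I(f)=\int_Bd^2(f,o)$. We claim that the non-decreasing sequence $I_\nu=\inf_{\mathcal C_\nu}I$ is bounded. For each $\gamma\in\Gamma$, integration along paths gives $\int_Bd^2(f,\rho(\gamma)f)\le A_\gamma(1+E(f))$. So the claim follows from \eqref{eq:proper}, unless $\rho$ acts on $\R$ by translations. In that case we add a constant to $f$ and use the Poincar\'e inequality.

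Choose $f_\nu\in\mathcal C_\nu$ with $I(f_\nu)\le I_\nu+1/\nu$. For $\mu\ge\nu$ the midpoint of $f_\nu$ and $f_\mu$ lies in $\mathcal C_\nu$, so
$$\frac14\int_Bd^2(f_\nu,f_\mu)\le\frac{I(f_\nu)+I(f_\mu)}2-I_\nu\to0 .$$
By \eqref{eq:convex}, also $\int_\Sigma|\nabla d(f_\nu,f_\mu)|^2\to0$. The Poincar\'e inequality shows that $(f_\nu)$ is Cauchy in $L^2_{loc}$. Its limit $f$ minimizes $E$, and is therefore harmonic. By \eqref{eq:asym} and the mean value property, its Hopf differential lies in $Q(\Sigma,\boldsymbol\ell)$.

Let $f'$ be any competitor, and let $v$ be a constant unit vector in a coordinate disk $B'\subset\Sigma$. Applying the second inequality of \eqref{eq:convex} to $f$ and $f'$ gives
\begin{equation}\label{eq:stable}
\int_{B'}\big(|v|_f-|v|_{f'}\big)^2\le4\big(E(f')-E(f)\big).
\end{equation}
So all minimizers have the same pullback metric. Finally, the functionals $E_\nu$ of the structures $\Sigma_\nu$ satisfy $(1-\epsilon_\nu)E\le E_\nu\le(1+\epsilon_\nu)E$ with $\epsilon_\nu\to0$. Their minimizers thus form a minimizing sequence for $E$. By \eqref{eq:stable} the pullback metrics converge in $L^1_{loc}$. So do the Hopf differentials, and since these are holomorphic they converge smoothly.
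\end{proof}

For non-reductive $\rho$ we put $\Phi_\rho=\Phi_{\rho^{red}}$.

\begin{defn}
The map $\Psi_\rho:T(M)\to T(M,\rho)$ is given by $\Psi_\rho(\Sigma)=j(\Sigma,\Phi_\rho(\Sigma))$.
\end{defn}

Note that $\Phi_{t\rho}=t^2\Phi_\rho$. Smooth Beltrami differentials supported away from the ends span the tangent space of $T(M)$, so every convergent sequence in $T(M)$ is eventually of the form in Lemma \ref{hprops}(4). We conclude:

\begin{cor}\label{cont}
The map $(\Sigma,t)\mapsto j(\Sigma,t^2\Phi_\rho(\Sigma))$ is continuous on $T(M)\times[-1,1]$.
\end{cor}

Now let $M$ be an arbitrary orbifold. The construction of $\Psi_{\rho_0}$ is unchanged if $\rho_0$ is conjugated by an isometry of $X$. It is also natural under diffeomorphisms of $M_0$ of either orientation, since it uses only the conformal structure and the real tensor $\Phi+\bar\Phi$. So $\Psi_{\rho_0}$ commutes with $G$. We define $\Psi_\rho$ as its restriction to the fixed sets \eqref{eq:fixed}.

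\section{The proof of Theorem \ref{main}}

In the first two subsections $M$ is an orientable surface. Fix $\Sigma\in T(M)$ and put $j=\Psi_\rho(\Sigma)$. Let $f$ minimize $E$ for $\rho^{red}$, and let $h$ be the harmonic diffeomorphism with the same Hopf differential.

It suffices to construct our maps on the interior of $\Omega_j$. A $1$-Lipschitz map defined there extends to $\Omega_j$ by continuity, and then to $\HH$ by nearest point projection. We call a map \emph{locally contracting} if its local Lipschitz constant is less than $1$ at every point.

\subsection{Reductive representations}

\begin{prop}\label{red}
The map $\psi=f\circ h^{-1}$ is $1$-Lipschitz. Either it is an isometric embedding, or $e(f)<e(h)$ everywhere and $\psi$ is locally contracting.
\end{prop}

\begin{proof}
Since the Hopf differentials agree, $g_h-g_f=(e(h)-e(f))|dz|^2$. By Theorem \ref{bochner}, Lemma \ref{hprops} and Proposition \ref{compare}, either $e(f)<e(h)$ everywhere or $e(f)=e(h)$ everywhere. In both cases $\psi$ is $1$-Lipschitz, because its domain is convex. In the first case $e(f)$ is upper semicontinuous, so on each compact set $g_f\le\lambda g_h$ for some $\lambda<1$. Hence $\psi$ is locally contracting.

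In the second case, fix $z_0\in\tilde\Sigma$ and put
$$u=\cosh d(f,f(z_0))-\cosh d(h,h(z_0)).$$
Then $u\le0$ and $u(z_0)=0$. The Hessian of $\cosh d(\cdot,p)$ on $\HH$ is that function times the metric, so $\Delta\cosh d(h,h(z_0))=2e(h)\cosh d(h,h(z_0))$. Together with Lemma \ref{two}(2) this gives $\Delta u\ge2e(h)u$. By the strong maximum principle $u=0$. As $z_0$ is arbitrary, $\psi$ preserves distances.
\end{proof}

\subsection{Non-reductive representations}

\begin{prop}\label{nonred}
If $\rho$ is not reductive, then $j$ almost strictly dominates $\rho$.
\end{prop}

\begin{proof}
Let $\xi$ be the fixed point of $\rho$, with flow $\varphi_s$ and Busemann function $\beta$. The function $u=f\circ h^{-1}$ is real valued, so it is not an isometric embedding. By Proposition \ref{red} it is locally contracting. We will construct a map to $X$ whose composition with $\beta$ is essentially $u$.

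We first adjust $u$ in the cusps of $j$. Write a cusp as $\{x+iy:y\ge y_0\}/(z\sim z+1)$, with metric $|dz|^2/y^2$. On the corresponding end of $\Sigma$, $f$ is a single valued harmonic function of finite energy, so it is bounded. Thus $u$ is bounded in the cusp. Replace it there by $\max\{u,\log(1+y)-A\}$, with $A$ so large that nothing changes near $y=y_0$. The new function is still equivariant and locally contracting, and it equals $\log(1+y)-A$ for large $y$.

Choose a locally Lipschitz $(j,\rho)$-equivariant map $F:\Omega_j\to X$ with two properties. It sends a collar of each boundary geodesic into the axis of the corresponding hyperbolic isometry of $X$. Far out in each cusp, it depends only on $x$. The function $u-\beta\circ F$ is $\Gamma$-invariant and bounded below. For a large constant $s_0$, put
$$s=s_0+u-\beta\circ F\ge0,\qquad\psi(p)=\varphi_{s(p)}(F(p)).$$
Then $\psi$ is equivariant and $\beta\circ\psi=s_0+u$. By Lemma \ref{flow}, $\psi$ is locally Lipschitz and
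$$g_\psi\le du^2+e^{-2s}g_F .$$

We check three regions. The axis of each hyperbolic element of $\rho(\Gamma)$ ends at $\xi$. So $\psi$ maps each collar into an axis, on which $\beta$ is an isometry, and there $g_\psi=du^2$. Far out in a cusp,
$$g_\psi\le\frac{dy^2+Ae^{-2s_0}dx^2}{(1+y)^2}\le\Big(\frac y{1+y}\Big)^2\frac{|dz|^2}{y^2}$$
once $s_0$ is large. What remains is a compact subset of the interior of the convex core, independent of $s_0$. On it $|du|\le\lambda<1$, and $e^{-2s}g_F\to0$ uniformly as $s_0\to\infty$. So for large $s_0$ the map $\psi$ is locally contracting on the interior of $\Omega_j$.
\end{proof}

\subsection{Conclusion of the proof}
Let $M$ be any orbifold. If $\rho$ is not Fuchsian in restriction, then by Lemma \ref{cover} and Propositions \ref{red} and \ref{nonred}, every representation in the image of $\Psi_\rho$ almost strictly dominates $\rho$.

Suppose instead that there is a $(j',\rho)$-equivariant isometric embedding of $\Omega_{j'}$. Its image is closed and convex, so $j'$ and $\rho$ have the same translation lengths, and $j'$ dominates $\rho$. Assume that some $j\in T(M,\rho)$ almost strictly dominates $\rho$. Pass to $\Gamma_0$ and compose with the projection onto the image of $\Omega_{j'}$. We get a $1$-Lipschitz homotopy equivalence from the convex core of $j$ to that of $j'$, locally contracting in the interior. It takes boundary geodesics to boundary geodesics, since their lengths agree. It is proper, since it does not lengthen loops around cusps. So it has degree $\pm1$ and is onto. This is impossible, because both cores have area $2\pi|\chi(M_0)|$. Theorem \ref{main} is proved. \qed

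\section{The proof of Theorem \ref{cell}}

It is enough to treat orientable surfaces. Indeed, once $\Psi_{\rho_0}$ is known to be injective, $\Psi_{\rho_0}(\Sigma)$ is fixed by $G$ exactly when $\Sigma$ is. The general case then follows from \eqref{eq:fixed} and Lemma \ref{cover}.

We have just seen that (a) implies (b). By the collar lemma, the non-peripheral simple closed geodesics of $j$ lie in a compact subset of the interior of the convex core. So (b) implies (c). The remaining assertions depend only on $\rho^{red}$. We therefore assume that $\rho$ is reductive and not Fuchsian in restriction.

\subsection{Injectivity}
The following argument is adapted from \cite{T}.

\begin{prop}\label{inj}
The map $\Psi_\rho$ is injective.
\end{prop}

\begin{proof}
Suppose that $\Psi_\rho(\Sigma_1)=\Psi_\rho(\Sigma_2)=j$, with associated maps $f_i$, $h_i$ and $\psi_i=f_i\circ h_i^{-1}$. On the interior of the convex core of $j$, put $q_i=g_{\HH}-g_{\psi_i}$. By Proposition \ref{red} this is a measurable positive definite metric of finite area, and $h_i^*q_i=(e(h_i)-e(f_i))|dz|^2$ is conformal on $\Sigma_i$. On $\Sigma_2$ we have $E(f_2)\le E(\psi_1\circ h_2)$, and hence
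\begin{align*}
\Area(q_2)&=\int_{\Sigma_2}\big(e(h_2)-e(f_2)\big)\ge\int_{\Sigma_2}\big(e(h_2)-e(\psi_1\circ h_2)\big)\\
&=\int_{\Sigma_2}\tfrac12\tr h_2^*q_1\ge\int_{\Sigma_2}\sqrt{\det h_2^*q_1}=\Area(q_1).
\end{align*}
By symmetry, equality holds throughout. So $h_2^*q_1$ is conformal on $\Sigma_2$ almost everywhere. The equivariant diffeomorphism $h_1^{-1}\circ h_2$ is then conformal, and $\Sigma_1=\Sigma_2$ in $T(M)$.
\end{proof}

The spaces $T(M)$ and $T(M,\rho)$ are both homeomorphic to $\R^{6g-6+2n}$, where $g$ is the genus. By Corollary \ref{cont} and invariance of domain, $\Psi_\rho$ is a homeomorphism onto an open set.

\subsection{Compactness}
We use two known results. The first is \cite[Theorem 1.3]{V}.

\begin{thm}[Vorobets]\label{vor}
Consider a closed translation surface of area $S$ with a non-empty finite set of singular points, possibly removable, whose cone angles add up to $2\pi m$. It contains a cylinder of closed geodesics, disjoint from the singular points, with circumference at most $2^{2^{4m}}\sqrt S$ and area at least $S/m$.
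\end{thm}

The second is the local-to-global property of hyperbolic spaces \cite[Chapter 5]{GH}.

\begin{lem}\label{chain}
There is a universal constant $\delta_0$ with the following property. If $c>0$ and a sequence $(x_k)$ in a $\CAT(-1)$ space satisfies
$$d(x_k,x_{k+2})\ge\max\{d(x_k,x_{k+1}),d(x_{k+1},x_{k+2})\}+\delta_0+c$$
for all $k$, then $d(x_0,x_k)\ge ck$.
\end{lem}

\begin{prop}\label{compact}
Let $t_\nu\in(0,1]$, $\Sigma_\nu\in T(M)$ and $j_\nu=\Psi_{t_\nu\rho}(\Sigma_\nu)$. Suppose that $j_\nu$ converges to a Fuchsian representation and that $\sup_\nu K(j_\nu,t_\nu\rho)<1$. Then $(\Sigma_\nu)$ has a convergent subsequence in $T(M)$.
\end{prop}

\begin{proof}
We drop the index $\nu$. So $f$ is the minimizer for $t\rho$ on $\Sigma$, $\Phi$ is its Hopf differential, $h$ is the associated diffeomorphism, and distances are measured in the rescaled space. Constants are independent of $\nu$, and $o(1)$ refers to $\nu\to\infty$.

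Each double pole of $\Phi$ is surrounded by a maximal half-infinite flat cylinder, foliated by closed horizontal trajectories of length $\ell(j(\gamma_k))/2$, and these cylinders are disjoint \cite{Str}. Let $\Sigma'$ be their complement and put $\mathcal A=\int_{\Sigma'}|\phi|<\infty$. In Steps 1 and 2 we show that $\mathcal A$ is bounded. Suppose that $\mathcal A\to\infty$ along a subsequence.

\smallskip
\emph{Step 1: a simple closed curve far from the singularities.}
Cut each half-infinite cylinder at height $1$ and fold the new boundary circle onto a segment. This gives a closed half-translation surface of area at least $\mathcal A$. Declare the zeros, the remaining punctures and the folding points to be singular. There is at least one such point, and their total cone angle is bounded in terms of $M$.

Apply Theorem \ref{vor} to this surface or to its orientation double cover. We get a cylinder whose width tends to infinity and whose circumference is at most a constant times its width. Its core curve projects to a closed leaf of a directional foliation, which is a simple closed geodesic $\alpha$. Thus there are numbers $R\to\infty$ such that $\alpha$ has flat length $L\le AR$ and lies at distance at least $4R$ from the singular points. The truncated cylinders have bounded diameter and contain singular points. So for large $\nu$ the $3R$-neighbourhood of $\alpha$ lies in $\Sigma'$.

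The curve $\alpha$ is essential and non-peripheral in $\Sigma$. Otherwise it bounds a disk with at most one puncture. By the Gauss-Bonnet formula, the orders of $\Phi$ in that disk add up to $-2$. The disk then contains a double pole and no zero, so it is a half-infinite flat cylinder. This contradicts the position of $\alpha$.

\smallskip
\emph{Step 2: the two lengths of $\alpha$ are nearly equal.}
Develop the $3R$-neighbourhood of a lift of $\alpha$ as a strip in $\C$ on which $\Phi=dz^2$. The corresponding element $\gamma\in\Gamma$ acts by $z\mapsto z+\tau$, where $|\tau|=L$ and we may assume $\re\tau\ge0$. The core line of the strip is $\R\tau$. By \eqref{eq:ab}, Proposition \ref{red} and Lemma \ref{hprops}(3), within distance $2R$ of the core line we have
\begin{equation}\label{eq:strip}
g_f=4dx^2+b(f)^2|dz|^2,\qquad g_h=4dx^2+b(h)^2|dz|^2,\qquad b(f)\le b(h)\le Ae^{-R}.
\end{equation}
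Hence $\ell(j(\gamma))\le2\re\tau+ARe^{-R}$. Since $j_\nu$ converges, the lengths of its non-peripheral closed geodesics are bounded away from $0$. Therefore
\begin{equation}\label{eq:upper}
\re\tau\ge1/A\qquad\text{and}\qquad\ell(j(\gamma))\le(2+o(1))\re\tau .
\end{equation}

Next we claim that for each fixed $D>0$, uniformly for $p$ on the core line,
\begin{equation}\label{eq:straight}
d(f(p),f(p+D))=2D+o(1).
\end{equation}
Put $w(x,y)=d^2(f(p+x+iy),f(p))$ for $|x|\le D$, $|y|\le1$. By Lemma \ref{two}(2), $\Delta w\ge4e(f)\ge8$. By \eqref{eq:strip}, $w_y=o(1)$ uniformly. Let $\eta(y)\ge0$ be smooth, supported in $(-1,1)$ and of integral $1$, and put $\bar w(x)=\int w(x,y)\eta(y)\,dy$. Then
$$\bar w''\ge8+\int w_y\,\eta'\,dy\ge8-o(1),$$
so $\bar w(D)+\bar w(-D)-2\bar w(0)\ge8D^2-o(1)$. Since $\bar w(x)=w(x,0)+o(1)$, we get $w(D,0)+w(-D,0)\ge8D^2-o(1)$. By \eqref{eq:strip}, each of these two terms is at most $4D^2+o(1)$. This proves \eqref{eq:straight}.

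Fix a large $D$, and put $p_k=kD\tau/\re\tau$ and $x_k=f(p_k)$. For $l=1,2$, the points $p_k+lD$ and $p_{k+l}$ are joined by a vertical segment of length at most $ADR$, which stays within distance $2D$ of the core line. By \eqref{eq:strip} its image under $f$ has length $o(1)$. Applying \eqref{eq:straight} with $D$ and with $2D$, we find
$$d(x_k,x_{k+1})=2D+o(1),\qquad d(x_k,x_{k+2})=4D+o(1),$$
uniformly in $k$. For large $\nu$, Lemma \ref{chain} gives $d(x_0,x_k)\ge(2D-\delta_0-1)k$. For fixed $\nu$, the point $x_k$ is within bounded distance of $\rho(\gamma)^{\lfloor kD/\re\tau\rfloor}x_0$. Hence
$$\ell(t\rho(\gamma))\ge\frac{2D-\delta_0-1}{D}\,\re\tau .$$
Together with \eqref{eq:upper}, this gives $\liminf K(j_\nu,t_\nu\rho)\ge1-(\delta_0+1)/(2D)$. For $D$ large enough this contradicts the hypothesis. So $\mathcal A$ is bounded.

\smallskip
\emph{Step 3: bounding the conformal structure.}
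Now let $\alpha$ be any fixed essential non-peripheral simple closed curve. Its $j$-length and the boundary lengths are bounded. By the collar lemma there is an $r>0$, independent of $\nu$, such that the $r$-neighbourhood $U$ of its geodesic representative is an embedded annulus at distance at least $r$ from the boundary of the convex core. We claim that
\begin{equation}\label{eq:collar}
\int_{h^{-1}(U)}e(h)\le A .
\end{equation}
Since $e(h)=2|\phi|+b(h)^2$, the energy of $h$ on $\Sigma'$ is at most $2\mathcal A+2\pi|\chi(\Sigma)|$.

It remains to consider a half-infinite cylinder, with $\Phi=dz^2$ and circumference $\lambda/2$, where $\lambda=\ell(j(\gamma_k))$. Lift $h$ to a map from the cylinder to $\HH/\langle j(\gamma_k)\rangle$. Let $\varrho$ be the distance from $h$ to the closed geodesic of this annulus, and let $\hat h$ be the projection of $h$ to that geodesic. Then $e(\hat h)\le e(h)/\cosh^2\varrho$. On each closed trajectory, the Cauchy-Schwarz inequality gives $\int e(\hat h)\,dx\ge\lambda=\int2\,dx$. Integrating over the cylinder,
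$$\int e(h)\tanh^2\varrho\le\int\big(e(h)-2\big)=\int b(h)^2\le2\pi|\chi(\Sigma)| .$$
As $\varrho\ge r$ on $h^{-1}(U)$, this proves \eqref{eq:collar}.

On the annulus $h^{-1}(U)$, the signed distance from $h$ to the core of $U$ goes from $-r$ to $r$, and by \eqref{eq:collar} it has bounded Dirichlet integral. So the modulus of $h^{-1}(U)$ is bounded below. By the Schwarz lemma, the length of $\alpha$ in the hyperbolic metric of $\Sigma$ is bounded above. This holds for every $\alpha$, so $(\Sigma_\nu)$ stays in a compact subset of $T(M)$.
\end{proof}

\subsection{The continuity method}
It remains to prove that (c) implies (a). Let $j\in T(M,\rho)$ satisfy $K(j,\rho)<1$. We set $T(M,0\rho)=T(M)$.

\begin{lem}\label{stretch}
There is a continuous path $j_t\in T(M,t\rho)$, $0\le t\le1$, with $j_1=j$ and $\ell(j_t(\gamma))\ge t\,\ell(j(\gamma))$ for all $\gamma$.
\end{lem}

\begin{proof}
If $M$ is closed, take the constant path. Otherwise we take a stretch line of Thurston \cite{Th}. Fix an ideal triangulation of $M$. Every vector $s$ of shear coordinates defines a Fuchsian representation $j^s$, and every Fuchsian representation arises in this way. The length of a peripheral curve is the absolute value of the sum of the shears at the puncture. If $j=j^s$, put $j_t=j^{ts}\in T(M,t\rho)$.

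For each $\gamma$, the function $s\mapsto|\tr j^s(\gamma)|$ is a finite sum of exponentials of linear forms in $s$ \cite{Fo}. Since $x\mapsto x^t$ is subadditive, $|\tr j(\gamma)|^t\le|\tr j_t(\gamma)|$. Apply this to $\gamma^m$ and let $m\to\infty$.
\end{proof}

In particular $K(j_t,t\rho)\le K(j,\rho)<1$ for $0<t\le1$. Fenchel-Nielsen coordinates identify
$$\mathcal V=\{(j',t):-1\le t\le1,\ j'\in T(M,|t|\rho)\}$$
with $\R^{6g-6+2n}\times[-1,1]$. Consider the map
$$\hat\Psi:T(M)\times[-1,1]\to\mathcal V,\qquad\hat\Psi(\Sigma,t)=\big(j(\Sigma,t^2\Phi_\rho(\Sigma)),t\big).$$
On the slice $t=0$ it is the uniformization map, and on a slice $t\ne0$ it is $\Psi_{|t|\rho}$. So it is injective by Proposition \ref{inj}. It is continuous by Corollary \ref{cont}.

Let $J$ be the set of $t\in[0,1]$ for which $(j_t,t)$ is in the image of $\hat\Psi$. It contains $0$. By invariance of domain, $J\cap[0,1)$ is open in $[0,1)$. By Proposition \ref{compact} and continuity, $J\cap(0,1]$ is closed in $(0,1]$. Hence $J=[0,1]$, and $j=j_1$ lies in the image of $\Psi_\rho$. This completes the proof of Theorem \ref{cell}. \qed

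\section{Optimal Lipschitz constants}

In this section $\Gamma\subset\PSL_2(\R)$, and $j$ is any Fuchsian representation.

\subsection{Reflecting in the boundary}
Let $\mathsf R$ be the group generated by the reflections in the boundary geodesics of $\Omega_j$. It is trivial if $\Omega_j=\HH$, and in all cases $\Omega_j$ is a fundamental domain for it. The group $\hat\Gamma=\mathsf R\rtimes j(\Gamma)$ is a lattice, and $\hat M=\HH/\hat\Gamma$ is the convex core of $j$ with its boundary made of mirrors. Let $\pi:\hat\Gamma\to\Gamma$ be the projection and put $\hat\rho=\rho\circ\pi$. The folding map $\HH\to\Omega_j$ is $1$-Lipschitz and intertwines $\hat\Gamma$ with $j\circ\pi$.

\begin{proof}[Proof of Corollary \ref{cc}]
Take $j$ convex cocompact. Then $\hat M$ is compact. The space $T(\hat M)$ is the space of all convex cocompact Fuchsian representations of $\Gamma$, which is a cell, of dimension $6g-6+3n$ if $M$ is a surface. A point of $T(\hat M)$ strictly dominates $\hat\rho$ if and only if the corresponding representation of $\Gamma$ strictly dominates $\rho$: restrict the group in one direction, and precompose with the folding map in the other. Since $\hat\rho$ is not faithful, it is not Fuchsian in restriction. Apply Theorem \ref{cell} to $\hat\rho$.
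\end{proof}

\begin{lem}\label{double}
If $C'(j,\rho)<1$, there is a locally contracting $(j,\rho)$-equivariant map $\psi:\HH\to X$.
\end{lem}

\begin{proof}
The folding map shows that $\ell(\hat\rho(\gamma))\le C'(j,\rho)\,\ell(\gamma)$ for all $\gamma\in\hat\Gamma$. So the inclusion of $\hat\Gamma$ in $\Isom(\HH)$ lies in $T(\hat M,\hat\rho)$ and satisfies condition (c) of Theorem \ref{cell}. If $\hat\rho$ were Fuchsian in restriction, it would have the length spectrum of a lattice. This is impossible, because the closed geodesics of every finite area hyperbolic surface have exponential growth rate $1$. So Theorem \ref{cell} applies. The convex hull of the limit set of $\hat\Gamma$ is all of $\HH$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{lip}}

\begin{proof}[Proof of (1)]
Clearly $C'\le C$. If $0<t\le1$ and $t\,C'(j,\rho)<1$, then $j$ dominates $t\rho$ by Lemma \ref{double}, and so $C(j,\rho)\le1/t$. This proves the inequality.

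Let $\rho$ be reductive with $C'(j,\rho)\le1$. The sets $\mathcal C_\nu$ of $(1+1/\nu)$-Lipschitz equivariant maps are non-empty and closed under midpoints. We argue as in Proposition \ref{exist}, with $I(\psi)=\sum_iw_i\,d^2(\psi(p_i),o)$. Here $(p_i)$ is dense in $\HH$, and the weights $w_i>0$ satisfy $\sum w_i(1+d^2(p_i,p_1))<\infty$. The case of a fixed point is trivial, and the case of an invariant line reduces to $X=\R$. The numbers $\inf_{\mathcal C_\nu}I$ are bounded, by \eqref{eq:proper} or by translating in $\R$. So almost minimizers of $I$ in $\mathcal C_\nu$ converge at each $p_i$. The limit is an equivariant $1$-Lipschitz map.
\end{proof}

\begin{proof}[Proof of (2)]
The conditions are necessary, because $d(p,j(\gamma^m)p)=2\log m+O(1)$ when $j(\gamma)$ is parabolic. Conversely, let $\psi$ be given by Lemma \ref{double}. Its local Lipschitz constant is bounded away from $1$ on compact subsets of the convex core. It suffices to modify $\psi$ so that the same is true in each cusp, and then to precompose with the projection to $\Omega_j$. Write a lift of the cusp as $\{x+iy:y\ge y_0\}$, with $y_0\ge2$ and with stabilizer generated by $j(\gamma):z\mapsto z+1$.

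We first construct a $\langle\gamma\rangle$-equivariant map $F$ on this horoball that is $\lambda$-Lipschitz with $\lambda<1$. If $\rho(\gamma)$ is elliptic, take a constant map. Otherwise it is parabolic, and we use the flow towards its fixed point. By \eqref{eq:growth} there is a $\mu\in(0,1)$ with $d(o,\rho(\gamma^m)o)\le2\mu\log m+A$ for $m\geq1$. For $m\in\mathbb Z$ put
$$P_m(x+iy)=\varphi_{s_0+\mu\log y}(\rho(\gamma^m)o),\qquad F=\sum_mw_mP_m,$$
where the weights $w_m$ are proportional to $\max\{0,1-|m-x|/y\}$. Each $P_m$ is $\mu$-Lipschitz, and $\sum_m|dw_m|\le A$ in the hyperbolic metric. By Lemma \ref{flow}, the points $P_m$ with $|m-x|\le2y$ lie within $Ae^{-s_0}$ of each other. By \eqref{eq:bary}, $F$ is $(\mu+Ae^{-s_0})$-Lipschitz. We take $s_0$ large.

Now we interpolate. Put $r=1+\log(y/y_0)$, so that $d(\psi,F)\le Br$ for a constant $B>0$. Let $\kappa=(1-\lambda)/(2B)$, and for small $\epsilon>0$ put
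$$\theta(r)=\epsilon(r-1)\quad(1\le r\le2),\qquad\theta(r)=\min\{1,\epsilon(r/2)^\kappa\}\quad(r\ge2).$$
Replace $\psi$ by $(1-\theta)\psi+\theta F$. By \eqref{eq:bary}, the local Lipschitz constant of this map at $p$ is at most
$$(1-\theta)\Lip_p(\psi)+\theta\lambda+Br|\theta'| .$$
For $r\ge2$ this is at most $1-\theta(1-\lambda)/2\le1-\epsilon(1-\lambda)/2$. For $r\le2$, $\Lip_p(\psi)$ is bounded away from $1$, and so is the whole expression if $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of (3)]
Suppose not. Choose a primitive $\gamma$ with $\ell(\rho(\gamma))>\ell(j(\gamma))$ and with $\ell(j(\gamma))$ as small as possible. It is represented by a closed geodesic with a transverse self-intersection. Cutting there gives $\gamma=\gamma'\gamma''$. The geodesic lifts, together with this self-intersection, to the cover $P=\HH/j(\langle\gamma',\gamma''\rangle)$. So $\langle\gamma',\gamma''\rangle$ is not cyclic, and it is free of rank two. In a one-holed torus every member of a free basis is represented by a simple geodesic. Therefore $P$ is a pair of pants.

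Each cuff of $P$ is strictly shorter than $\gamma$. Indeed, the three ends of $P$ lie in distinct complementary regions of the geodesic, since it is not peripheral in $P$. The boundary of such a region is homotopic to the cuff and has corners. It runs over each arc of the geodesic at most once, because $P$ is planar.

By the choice of $\gamma$, the $\rho$-lengths of the cuffs are thus at most their $j$-lengths. By Theorem \ref{main}, the restriction of $\rho$ to $\pi_1(P)$ is dominated by the hyperbolic pair of pants $P'$ whose cuffs have these $\rho$-lengths. A cuff of $P'$ can be lengthened by any amount by inserting a strip along the essential arc from that cuff to itself. This leaves the other cuffs unchanged and shortens no closed geodesic \cite{Th,PT}. So the length of $\gamma$ is a non-decreasing function of the three cuff lengths, where zero lengths are included by continuity. It follows that $\ell(\rho(\gamma))\le\ell(j(\gamma))$, a contradiction.
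\end{proof}

\end{document}
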